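\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\h}{\mathbf h}
\newcommand{\E}{\mathsf E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\tikzset{Box/.style={very thick, rounded corners}}
\tikzset{cable/.style={line width=3.5pt}}

\begin{document}

\title{On the symmetric enveloping algebra of an arbitrary extremal subfactor}
\author{Claude}
\date{Autonomous unpublished manuscript}

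\begin{abstract}
We show that every proper extremal finite index inclusion of II$_1$ factors with separable predual is a completion of the graded algebras of its planar algebra. Its symmetric enveloping algebra then has the diagrammatic description found by Curran, Jones and Shlyakhtenko in the case of the Voiculescu trace. The trace can be chosen faithful, equal to the Voiculescu trace up to any prescribed degree, and such that the Temperley--Lieb diagrams already span a dense subalgebra.
\end{abstract}

\maketitle

\section*{Introduction}

Guionnet, Jones and Shlyakhtenko \cite{gjs1} attached to a subfactor planar algebra $\mc P$ a tower of graded algebras $Gr_k(\mc P)$. These carry the \emph{Voiculescu trace}, which caps a diagram of degree $n$ with the sum $\sum TL$ of all Temperley--Lieb diagrams on $2n$ points. The completions realize $\mc P$ as a standard invariant, which recovers a theorem of Popa \cite{pop95}, and they are interpolated free group factors \cite{gjs2,har}. Other traces $\tau_k^T$ arise when $\sum TL$ is replaced by a sequence $T=(T_n)$ with $T_n\in P_n$. Examples are the free Gibbs states of \cite{gjsz}, which for finite depth and nearly quadratic potential give the same factors, by work of Nelson \cite{nel}. Curran, Dabrowski and Shlyakhtenko \cite{cds} developed the general theory of such traces, and showed that finite free Fisher information forces the standard invariant to be $\mc P$.

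For an extremal subfactor $N\subset M$, Popa \cite{pop94,pop99} constructed the \emph{symmetric enveloping algebra} $M\boxtimes_{e_N}M^{op}$, a II$_1$ factor through which amenability and property (T) of the standard invariant can be studied. Curran, Jones and Shlyakhtenko \cite{cjs} considered an algebra $Gr_k(\mc P)\boxtimes Gr_k(\mc P)$ of diagrams with strings on all four sides. Their main theorem states that
\begin{equation*}
W^*\bigl(Gr_k(\mc P)\boxtimes Gr_k(\mc P),\ \tau^T_k\boxtimes\tau^T_k\bigr)\simeq M_k\boxtimes_{e_{k-1}}M_k^{op} \tag{$*$}
\end{equation*}
when $T_n=\sum TL$ for all $n$ and $(M_k)$ is the tower of \cite{gjs1}. This accounts for one tower for each planar algebra, and for no hyperfinite subfactor.

Here we prove $(*)$ for every subfactor for which it could hold. Let $M_0\subset M_1$ be \emph{any} extremal inclusion of II$_1$ factors with separable predual and index $\delta^2\in(1,\infty)$, and let $\mc P$ be its planar algebra. Theorem \ref{main} provides a sequence $T$, defining faithful traces, such that $Gr_k(\mc P)$ completes to $M_k$ and $(*)$ holds for all $k\geq0$. Given $d$, we can arrange that $T_n=\sum TL$ exactly for all $n\leq d$. We can also arrange that the Temperley--Lieb diagrams span dense subalgebras. So a single explicit $*$-algebra, depending only on $\delta$, is dense in all of these symmetric enveloping algebras. Finally, for an arbitrary trace whose completions form the tower of an extremal subfactor, we show that $(*)$ holds for all $k\geq 1$ if and only if the standard invariant is no larger than the planar algebra one started from (Theorem \ref{criterion}).

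The method is to evaluate diagrams at a self-adjoint element $h\in M_1$, and to show that a generic $h$ generates the whole tower. Two outside results are essential. One is Popa's theorem on free independence in ultrapowers \cite{pop14}. The other is OpenAI's recent solution of the generator problem \cite{oai}. Since the latter is a preprint, we include a proof of the weak form that we use, with no claim of novelty.

Section \ref{sec:traces} fixes notation for planar algebra traces. Section \ref{sec:eval} defines the evaluation maps and computes Popa's trace on their range, and Section \ref{sec:generic} treats generic $h$. The main results are proved in Section \ref{sec:main}.

\section{Planar algebra traces}\label{sec:traces}

Throughout, $N=M_0\subset M=M_1$ is an extremal inclusion of II$_1$ factors with separable predual and index $\delta^2\in(1,\infty)$. We extend it to a tower and tunnel $(M_j)_{j\in\Z}$ with trace $\tau$, and write $e_j\in M_{j+2}$ for the Jones projection of $M_j\subset M_{j+1}$. Its planar algebra is $\mc P$, with $P_k=N'\cap M_k$ and diagrammatic trace $\Tr=\delta^k\tau$ on $P_k$. The letter $\mc Q$ denotes a planar $*$-subalgebra of $\mc P$. The smallest one, $TL$, is spanned by the Temperley--Lieb diagrams and depends only on $\delta$.

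For $k\geq0$ let
\[
C_k=C^*(M_k,\,e_{k-1},\,JM_kJ)\subset B(L^2(M_k)),
\]
where $e_{k-1}$ acts as the projection onto $L^2(M_{k-1})$. By \cite{pop94} and \cite[Section 1]{pop99}, $C_k$ has a unique tracial state $\tr$, and $M_k\boxtimes_{e_{k-1}}M_k^{op}$ is its GNS completion. We write $y^{op}=Jy^*J$. On any II$_1$ factor contained unitally in $C_k$, the state $\tr$ is the usual trace, so the GNS representation is normal there.

\subsection{Bimodules}
Let $X={}_NL^2(M)_M$. Let $X_k=X\otimes_M\overline X\otimes_NX\otimes\cdots$ have $k$ factors, with $X_0=L^2(N)$, and put $H_n=X_{2n}=L^2(M)^{\otimes_Nn}$. A box of $\mc P$ with $i$ strings on the left and $j$ on the right is a bimodule map $X_j\to X_i$. Composition is horizontal, and tensor factors are read from top to bottom. We use the following standard facts \cite{bis,jon}.
\begin{enumerate}
\item[(B1)] $M_k$ is the commutant of the right action on $X_k$, and is included in $M_{k+1}$ by $a\mapsto a\otimes1$. The expectation $M_{k+1}\to M_k$ is $\delta^{-1}$ times the operation of closing the lowest string.
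\item[(B2)] The caps $X\otimes_M\overline X\to L^2(N)$ and $\overline X\otimes_NX\to L^2(M)$ are $\delta^{1/2}E_N$ and $\delta^{-1/2}$ times multiplication. So if $\cap_n:H_n\otimes H_n\to H_0$ consists of $2n$ nested caps, then $\cap_1(a\otimes b)=E_N(ab)$.
\item[(B3)] $H_k\simeq L^2(M_k)$, with $M_k$ corresponding to the algebraic tensor power of $M$. Here
\[
J(a_1\otimes\dots\otimes a_k)=a_k^*\otimes\dots\otimes a_1^*,\qquad M_{2k}=JN'J,
\]
and for $k\geq1$ the element $e_{k-1}\in M_{2k}$ acts as above. For a bimodule map $x:H_m\to H_n$, the map $JxJ$ is the mirror image of $x$ in a horizontal line.
\item[(B4)] The $\tau$-preserving expectation $P_m\to M'\cap M_m$ is $\delta^{-1}$ times the operation which closes the highest string over the top and adds a horizontal string above it.
\end{enumerate}

\subsection{The graded algebras}
We recall the algebras of \cite{gjs1,cjs} in this language. First, $Gr_k(\mc Q)=\bigoplus_{n\geq0}Q_{n,k}$, where $Q_{n,k}$ consists of the boxes of $\mc Q$ with $k$ strings on each side and $2n$ on top. Bending the top strings to the right, we view such a box as a map $H_n\otimes X_k\to X_k$. Second, $Gr_k(\mc Q)\boxtimes Gr_k(\mc Q)=\bigoplus_{s,t\geq0}V_k(s,t)$, where a box in $V_k(s,t)$ has $2k$ strings on each side, $2s$ on top and $2t$ at the bottom. We view it as a map $H_s\otimes H_k\otimes H_t\to H_k$.

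The product $\wedge$ is horizontal concatenation, and the involution $\dagger$ is reflection in a vertical line. For $x\in V_k(s,t)$ this reads
\begin{equation}\label{operations}
x\wedge y=x(1_{H_s}\otimes y\otimes1_{H_t}),\qquad
x^\dagger=(\cap_s\otimes1\otimes\cap_t)(1_{H_s}\otimes x^*\otimes1_{H_t}).
\end{equation}
The formulas for $Gr_k$ are the same with $H_t$ omitted. We often drop the symbol $\wedge$.

Adding a string at the bottom includes $Gr_k$ in $Gr_{k+1}$. For $m\geq k$, let $\E_k:Gr_m\to Gr_k$ be $\delta^{k-m}$ times the operation of closing the lowest $m-k$ strings. Rotation by $180^\circ$ is denoted $y\mapsto y^{op}$. For $x,y\in Gr_k$, placing $x$ above $y^{op}$ gives an element $x\otimes y^{op}$ of $Gr_k\boxtimes Gr_k$. For $k\geq1$ we write $\mathbf f_k$ for $e_{k-1}\in Q_{2k}=V_k(0,0)$.

Let $T=(T_n)_{n\geq0}$ with $T_n\in Q_n$ and $T_0=1$, and view $T_n$ as a map $H_0\to H_n$. Following \cite{cds}, define
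\begin{align*}
\tau_k^T(x)&=\delta^{-k}\Tr\bigl(x(T_n\otimes1)\bigr), && x\in Q_{n,k},\\
\tau_k^T\boxtimes\tau_k^T(x)&=\delta^{-2k}\Tr\bigl(x(T_s\otimes1\otimes T_t)\bigr)=\delta^{-2k}\cdot
\begin{tikzpicture}[scale=.55,baseline=.15cm]
\draw[Box] (0,0) rectangle (2,1); \node at (1,.5) {$x$};
\draw[Box] (0,1.3) rectangle (2,2.1); \node[scale=.8] at (1,1.7) {$T_s$};
\draw[Box] (0,-1.1) rectangle (2,-.3); \node[scale=.8] at (1,-.7) {$T_t$};
\draw[cable] (1,1)--(1,1.3); \draw[cable] (1,0)--(1,-.3);
\draw[cable] (0,.5) arc(90:270:.6 and 1) -- (2,-1.5) arc(-90:90:.6 and 1);
\end{tikzpicture}, && x\in V_k(s,t).
\end{align*}
We have $\tau_k^T=\tau_0^T\circ\E_0$, and $\tau_0^T$ determines $T$. Call $T$ \emph{positive}, respectively \emph{faithful}, if $\tau_k^T(xx^\dagger)\geq0$, respectively $>0$, for all $k$ and all nonzero $x$. The Voiculescu trace corresponds to $T_n^V=\sum TL$, and it is faithful by \cite{gjs1}.

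We say that $(\mc Q,T)$ \emph{presents} $N\subset M$ if there is a $*$-homomorphism $\pi:\bigcup_kGr_k(\mc Q)\to\bigcup_kM_k$ such that, for every $k$, $\pi$ is the identity on $Q_k=Q_{0,k}$, the image of $Gr_k(\mc Q)$ is a weakly dense subalgebra of $M_k$, and $\tau\circ\pi=\tau_k^T$. In other words, the GNS completions form the Jones tower of $N\subset M$. The subfactor of \cite{gjs1} is presented by $(\mc P,T^V)$.

The positivity statements in the next lemma are a form of results in \cite[Section 2]{cds}. Let $Z_n=H_0\oplus\dots\oplus H_n$, and let $G_n(T)$ be the endomorphism of $Z_n$ with entries
\[
G_n(T)_{s,s'}=(1_{H_s}\otimes\cap_{s'})(T_{s+s'}\otimes1_{H_{s'}}):H_{s'}\to H_s.
\]
It depends linearly on $T_0,\dots,T_{2n}$.

\begin{lemma}\label{gram}
Take $\mc Q=\mc P$. Then $T$ is positive if and only if all $G_n(T)$ are positive, and faithful if and only if they are all positive and invertible. In the latter case each $\tau_k^T\boxtimes\tau_k^T$ is also faithful.
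\end{lemma}

\begin{proof}
Put $G=G_n(T)$. An element $x\in Gr_k(\mc P)$ of degree at most $n$ is a map $Z_n\otimes X_k\to X_k$. Bending $X_k$ to the left turns it into an arbitrary bimodule map $\tilde x:Z_n\to H_k$. By \eqref{operations},
\[
\delta^k\tau_k^T(xx^\dagger)=\Tr\bigl(x(G\otimes1)x^*\bigr)=\Tr(\tilde xG\tilde x^*).
\]
If $k\geq n$, every irreducible summand of $Z_n$ occurs in $H_k$, so $\tilde x^*\tilde x$ can be any minimal projection. This proves both equivalences.

Similarly, for $x:Z_n\otimes H_k\otimes Z_n\to H_k$ we have
\[
\delta^{2k}\,\tau_k^T\boxtimes\tau_k^T(xx^\dagger)=\Tr\bigl(x(G\otimes1\otimes G')x^*\bigr),
\]
where $G'_{t,t'}=(\cap_{t'}\otimes1)(1\otimes T_{t'+t})$. The matrix $G'$ is the rotation of $G$ by $180^\circ$, that is, $JG^*J$. So it is positive and invertible when $G$ is.
\end{proof}

A special role is played by the diagram
\[
\h=\begin{tikzpicture}[scale=.6,baseline=.25cm]
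\draw[Box] (0,0) rectangle (2,1.2);
\draw[thick] (0,.5) arc(-90:0:.7);
\draw[thick] (2,.5) arc(270:180:.7);
\end{tikzpicture}\ \in Gr_1(TL).
\]

\begin{lemma}\label{words}
Let $x\in Q_{n,k}$ and $m=k+2n$. There are $y_0,\dots,y_n\in Q_m$ with
\[
x=\E_k(y_0\h y_1\cdots\h y_n).
\]
\end{lemma}

\begin{proof}
Allow boxes with different numbers of strings on their two sides. Regard the identity map $H_1\otimes X_j\to X_{j+2}$ as a box $\ell_j$ with two strings on top. Then $x=x^\flat\wedge\ell_{m-2}\wedge\ell_{m-4}\wedge\dots\wedge\ell_k$, where $x^\flat:X_m\to X_k$ is $x$ regarded as a box with no top strings. Straightening a zigzag gives $\ell_j=\h\wedge(\cup\otimes1_{X_j})$, where $\cup:H_0\to H_1$ is the cup. Hence $x=z_0\h z_1\cdots\h z_n$ for boxes $z_i$ with no top strings. The number of strings on either side of each $z_i$ is at most $m$ and has the parity of $m$.

Let $w_j:X_j\to X_m$ be the isometry which adds $(m-j)/2$ normalized cups at the bottom. Then $w_j^*\h w_j=\h$ for $j\geq1$. If $z_i:X_j\to X_{j'}$, put $y_i=w_{j'}z_iw_j^*$. We get $y_0\h\cdots\h y_n=w_kxw_k^*$, and $\E_k(w_kxw_k^*)=\delta^{-2n}x$. It remains to rescale $y_0$.
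\end{proof}

\section{Evaluation of diagrams in a subfactor}\label{sec:eval}

For $a\in M_s\subset H_s$, let $L_a\xi=a\otimes\xi$. This is a bounded operator on any left $N$-module, and $L_a^*L_a$ is the action of an element of $N$ of trace $\|a\|_2^2$. Define $R_b\xi=\xi\otimes b$ on right $N$-modules in the same way.

Fix $h=h^*\in M$, and let $\hat h=\delta^{1/2}h\in H_1$. Define operators on $X_k$ and on $H_k=L^2(M_k)$ by
\[
\pi_h(x)=xL_{\hat h}^n\quad(x\in P_{n,k}),\qquad
\Pi_h(x)=xL_{\hat h}^sR_{\hat h}^t\quad(x\in V_k(s,t)).
\]

\begin{proposition}\label{hom}\hfill
\begin{enumerate}
\item The maps $\pi_h:Gr_k(\mc P)\to M_k$ are compatible $*$-homomorphisms. They are the identity on $P_k$, and satisfy $\pi_h(\h)=h$ and $\pi_h\circ\E_k=E_{M_k}\circ\pi_h$.
\item $\Pi_h$ is a $*$-representation of $Gr_k(\mc P)\boxtimes Gr_k(\mc P)$. It sends $x\otimes y^{op}$ to $\pi_h(x)\pi_h(y)^{op}$ and, for $k\geq1$, $\mathbf f_k$ to $e_{k-1}$.
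\end{enumerate}
\end{proposition}

\begin{proof}
For a bimodule map $y$ we have $L_{\hat h}y=(1\otimes y)L_{\hat h}$ and $R_{\hat h}y=(y\otimes1)R_{\hat h}$. Also $L_{\hat h}$ commutes with $R_{\hat h}$. Since $h=h^*$, (B2) gives
\[
L_{\hat h}^*=(\cap_1\otimes1)L_{\hat h},\qquad R_{\hat h}^*=(1\otimes\cap_1)R_{\hat h}.
\]
Comparison with \eqref{operations} shows that $\pi_h$ and $\Pi_h$ preserve products and adjoints.

The operator $\pi_h(x)$ commutes with the right action, so it lies in $M_k$. Compatibility with inclusions and expectations follows from (B1). As a map $X\otimes\overline X\otimes X\to X$, the diagram $\h$ caps the last two factors. So $\pi_h(\h)\xi=\delta^{-1/2}\hat h\xi=h\xi$.

By (B3), $J\Pi_h(x)J=\Pi_h(JxJ)$. The horizontal and vertical reflections compose to a rotation, so $\Pi_h(x^{op})=J\Pi_h(x)^*J$. As $\Pi_h(x\otimes1)=\pi_h(x)$ and $\Pi_h$ is the identity on $P_{2k}$, (2) follows.
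\end{proof}

In the notation of Lemma \ref{words} we therefore have
\begin{equation}\label{formula}
\pi_h(x)=E_{M_k}(y_0hy_1\cdots hy_n).
\end{equation}
So $h\mapsto\pi_h(x)$ is a homogeneous polynomial of degree $n$. On norm bounded sets it is norm bounded and $\|\cdot\|_2$-Lipschitz.

To compare $\Pi_h$ with Popa's construction, we consider more general operators. For $x\in V_k(s,t)$, $a\in M_s$ and $b\in M_t$, put $\Theta(x;a,b)=xL_aR_b$. Let $a^\natural=E_{N'\cap M_s}(a)$. This is an $N$-central vector in $H_s$, and we identify it with the bimodule map $L_{a^\natural}:H_0\to H_s$.

\begin{lemma}\label{theta}
The operator $\Theta(x;a,b)$ belongs to $C_k$. It is separately continuous in $a$ and $b$, for the $2$-norms of $\tau$ and $\tr$, and
\[
\tr\Theta(x;a,b)=\delta^{-2k}\Tr\bigl(x(a^\natural\otimes1\otimes b^\natural)\bigr).
\]
\end{lemma}

\begin{proof}
The commutants $M_k'\subset M_{k-1}'\subset M_{k-2}'\subset\cdots$ on $L^2(M_k)$ form a Jones tower, with $M_j'=\spn M_{j+1}'e_jM_{j+1}'$. We have $M_k'\subset C_k$, $e_{k-1}\in C_k$, and $e_j\in M_k$ for $j\leq k-2$. Hence $M_j'\subset C_k$ for all $j\leq k$. Since $JC_kJ=C_k$, also $M_{2k}=JN'J\subset C_k$.

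By \cite{pp}, $M_{-s}\subset N\subset M_s$ is a basic construction. So $M_s=\spn NfN$ for a projection $f$ commuting with $M_{-s}$. For $y,z\in N$ we have $\Theta(x;yfz,b)=y\,\Theta(x;f,b)\,z$, and $\Theta(x;f,b)\in M_{-s}'$. This proves the first assertion.

Write $\Theta=\Theta(x;a,b)$. From $\Theta^*\Theta\leq\|xR_b\|^2L_a^*L_a$ we get $\tr(\Theta^*\Theta)\leq\|xR_b\|^2\|a\|_2^2$, and there is a symmetric bound for $b$. This is the continuity.

For a unitary $u\in N$ we have $\Theta(x;uau^*,b)=u\Theta u^*$. As $a^\natural$ lies in the $\|\cdot\|_2$-closed convex hull of the elements $uau^*$, we may replace $a$ by $a^\natural$ without changing the trace. Using $JuJ$, we may likewise replace $b$ by $b^\natural$. Finally, $\Theta(x;a^\natural,b^\natural)=x(a^\natural\otimes1\otimes b^\natural)$ lies in $P_{2k}\subset M_{2k}$, where $\tr=\tau$.
\end{proof}

Define $T(h)$ by
\[
T_n(h)=(\hat h^{\otimes n})^\natural.
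\]

\begin{proposition}\label{pullback}
Let $T=T(h)$. For all $k\geq0$,
\[
\tau\circ\pi_h=\tau_k^T,\qquad\tr\circ\,\Pi_h=\tau_k^T\boxtimes\tau_k^T.
\]
Suppose that $\pi_h(Gr_1(\mc Q))$ is weakly dense in $M$. Then for all $k\geq0$, $\pi_h(Gr_k(\mc Q))$ is weakly dense in $M_k$, and the image of $\Pi_h(Gr_k(\mc Q)\boxtimes Gr_k(\mc Q))$ is weakly dense in $M_k\boxtimes_{e_{k-1}}M_k^{op}$.
\end{proposition}

\begin{proof}
The second trace formula is Lemma \ref{theta}, and the first is its restriction to the elements $x\otimes1$. Density in $N$ follows by applying $E_N$, and density in $M_k$ by adjoining Jones projections. For $k\geq1$, the last assertion now follows from Proposition \ref{hom}(2).

For $k=0$, the weak closure of the image contains $N$ and $N^{op}$, and we must find $e_{-1}$ in it. A vector $a\in\pi_h(Gr_1(\mc Q))\subset H_1$ is a sum of vectors $y(\hat h^{\otimes n})$ with $y:H_n\to H_1$ in $\mc Q$. So the image contains $\Theta(\cap_1;a,b)$ for any two such vectors. By separate continuity, its closure contains $\Theta(\cap_1;a,b)$ for all $a,b\in M$. This operator is $\xi\mapsto E_N(a\xi b)$. For $a=b=e_{-1}\in M$ it is $\delta^{-2}$ times the projection onto $L^2(M_{-1})$.
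\end{proof}

In particular $T(h)$ is positive. By \eqref{formula}, $T_n(h)$ is a homogeneous polynomial in $h$, and is $\|\cdot\|_2$-Lipschitz on norm bounded sets.

\section{Generic elements}\label{sec:generic}

Put $c=1+(1+\sqrt\delta)^2$ and $\B=\{h=h^*\in M:\|h\|\leq c\}$. This is a complete metric space for $\|\cdot\|_2$. Let $B(h)$ be the weak closure of $\pi_h(Gr_1(TL))$. It contains $h$ and is invariant under $E_N$. Call $h\in\B$ \emph{good} if $T(h)$ is faithful and $B(h)=M$.

\begin{theorem}\label{generic}
The good elements form a dense $G_\delta$ subset of $\B$.
\end{theorem}

We treat the two conditions separately. Both arguments use the following case of \cite[Theorem 0.1]{pop14}, where $\omega$ is a free ultrafilter on $\mathbb N$.

\begin{theorem}[Popa]\label{free}
Let $A_0\subset A_1$ be II$_1$ factors with $D=A_0'\cap A_1$ finite-dimensional. Let $B\subset A_1^\omega$ be a von Neumann subalgebra with separable predual which contains $D$. Then there is a diffuse abelian subalgebra $A\subset A_0^\omega$ such that $A\vee D$ and $B$ are free with amalgamation over $D$.
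\end{theorem}

\subsection{Approximating the Voiculescu trace}
The next proof uses freeness over $M'\cap M_m$, which is the idea behind Popa's construction in \cite{pop95}.

\begin{proposition}\label{approx}
There are $h_j\in M$ with $0\leq h_j\leq c-1$ and $\lim_jT_n(h_j)=T_n^V$ for every $n$.
\end{proposition}

\begin{proof}
Fix $m\geq1$. By Lemma \ref{words} and \eqref{formula}, it suffices to find $h\in M^\omega$ with $0\leq h\leq c-1$ and
\begin{equation}\label{moments}
\tau(y_0hy_1\cdots hy_n)=\tau_m^{T^V}(y_0\h y_1\cdots\h y_n)\qquad(n\geq0,\ y_i\in P_m).
\end{equation}
Indeed, a suitable term of a sequence representing $h$ then approximates $T_n^V$ as closely as we wish for all $n\leq m/2$.

Apply Theorem \ref{free} to $M\subset M_m$, with $D=M'\cap M_m$ and $B=M_m$. Choose $h\in A$ with the free Poisson law of rate $\delta^{-1}$ and jump size $\delta$. Its spectrum lies in $[0,c-1]$, and its $r$-th free cumulant is $\delta^{r-1}$. Since $A$ commutes with $D$ and $E_D|_A=\tau$, the $D$-valued cumulants of $h$ are
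\[
\kappa^D_r(hd_1,\dots,hd_{r-1},h)=\delta^{r-1}d_1\cdots d_{r-1}.
\]
For an element free from $B$ over $D$, the $B$-valued cumulants are the $D$-valued ones with $E_D$ applied to the coefficients \cite[Section 3.2]{nss}. So $E_{M_m}(y_0h\cdots hy_n)$ is a sum over the non-crossing partitions $\sigma$ of $\{1,\dots,n\}$. The term of $\sigma$ is computed by removing interval blocks one at a time, according to the rule
\begin{equation}\label{rule}
hz_1h\cdots z_{r-1}h\ \longmapsto\ \delta^{r-1}E_D(z_1)\cdots E_D(z_{r-1}).
\end{equation}
As $D\subset P_m$, all coefficients stay in $P_m$.

Now let $l_i,r_i$ be the two top points of the $i$-th copy of $\h$ in $y_0\h\cdots\h y_n$. Temperley--Lieb diagrams on these $2n$ points correspond bijectively to non-crossing partitions. A block $\{i_1<\dots<i_r\}$ gives the strings joining $r_{i_a}$ to $l_{i_{a+1}}$ for $a<r$, and the string joining $l_{i_1}$ to $r_{i_r}$. For an interval block, these strings close the highest string of each of the $r-1$ intermediate coefficients over the top, and leave one horizontal string above them. By (B4), this is the rule \eqref{rule}. Thus \eqref{moments} holds term by term.
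\end{proof}

\subsection{Generation}
OpenAI \cite{oai} proved that every II$_1$ factor with separable predual is generated by two self-adjoint elements. Three are enough for us. The following lemma and the approach through relative generation are due to that work.

\begin{lemma}[OpenAI]\label{three}
Every II$_1$ factor $A$ with separable predual is generated by three self-adjoint elements.
\end{lemma}

\begin{proof}
By \cite{pop81} there is a hyperfinite subfactor $\mc R\subset A$ with $\mc R'\cap A=\C$. Since $\mc R$ has two self-adjoint generators, it suffices to find a unitary $u$ with $W^*(\mc R,u)=A$.

For $z\in A$ let $f_z(u)=\|E_{W^*(\mc R,u)}(z)\|_2$. The distance from $z$ to $W^*(\mc R,u)$ is an infimum of continuous functions of $u$, so $f_z$ is lower semicontinuous on the Polish group $\mc U(A)$. Moreover $|f_z-f_{z'}|\leq\|z-z'\|_2$. By Baire's theorem there is a unitary $u$ at which all $f_z$ are continuous. Suppose that $W^*(\mc R,u)\neq A$. Choose $z\neq0$ with $\|z\|\leq1/2$ and $f_z(u)=0$, and put $t=\|z\|_2^2/2$.

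Fix $n$. Repeated use of Theorem \ref{free} gives Haar unitaries $w_1,\dots,w_{n+1}\in\mc R^\omega$ such that $A,w_1,\dots,w_{n+1}$ are free. Put $g_j=w_1u\cdots w_ju$ for $j\leq n$, and $g=g_nw_{n+1}$. These are again Haar unitaries, and $A,g_1,\dots,g_n,g$ are free. So the conjugates of $D=W^*(A,g)$ by distinct elements of the free group $\langle g_1,\dots,g_n\rangle$ are free. Set
\[
b=zg^*-gz^*,\qquad a=\frac1n\sum_{i=1}^ng_i^*bg_i,\qquad a_j=g_jag_j^*=\frac bn+a_j'.
\]
These elements are skew-adjoint and have trace zero, with $\|b\|\leq1$ and $\|a\|_2^2\leq1/n$. The elements $g_jg_i^*$ with $i\neq j$ are distinct and nontrivial, so $D,a_1',\dots,a_n'$ are free.

Let $U_j=e^{ta_1}\cdots e^{ta_j}$ and $U_0=1$. Freeness gives $E_D(U_{j-1}a_j')=0$, and hence
\[
\|E_D(U_j)-E_D(U_{j-1})e^{tb/n}\|_1\leq\tfrac12t^2\|a\|_2^2+\tfrac12t^2n^{-2}\leq t^2/n.
\]
Thus $\|E_D(U_n)-e^{tb}\|_1\leq t^2$. Now put $u'=ue^{ta}$ and $W=w_1u'\cdots w_nu'w_{n+1}=U_ng$. Since $gz^*\in D$, $\tau(gz^*)=0$ and $\tau(bgz^*)=\|z\|_2^2=2t$, we obtain
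\[
|\tau(Wz^*)|\geq2t^2-\tfrac32t^2\|z\|\geq t^2.
\]
Also $\|u'-u\|_2\leq t/\sqrt n$. Passing to representing sequences, we find $v\in\mc U(A)$ with $\|v-u\|_2\leq1/\sqrt n$ and $f_z(v)\geq t^2/2$. As $n$ is arbitrary, this contradicts the continuity of $f_z$ at $u$.
\end{proof}

We will hide three generators in the diagonal blocks of $h$, a familiar device in work on generators. Here the off-diagonal matrix units have to be produced from $h$ by means of $E_N$. The next lemma does this.

\begin{lemma}\label{position}
There are arbitrarily large integers $m$ with the following property. Let $q_1,\dots,q_m\in M$ be projections of trace $1/m$ with sum $1$. Then for a $\|\cdot\|_2$-dense set of unitaries $u\in M$, the projections $uq_iu^*$ are mutually equivalent in the smallest $E_N$-invariant von Neumann subalgebra containing them.
\end{lemma}

\begin{proof}
Take a projection $p\in N$ different from $0$ and $1$. Since $pNp\neq pMp$, there is a projection $r\leq p$ in $M\setminus N$, and we may take $\tau(r)$ rational. The element $(1-r)E_N(r)(1-r)$ has trace $\|r-E_N(r)\|_2^2>0$ and is annihilated by $1-p$. So it is not a scalar in the factor $(1-r)M(1-r)$. Hence there is a projection $q\leq1-r$ with
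\[
x=(1-r-q)E_N(r)q\neq0.
\]
Let $m$ be large, with $m\tau(r)\in\Z$. There is a projection $q'\leq q$ of trace $1/m$ on which $x$ is bounded below. Let $q''$ be the range projection of $xq'$. Then $\tau(q'')=1/m$, the projections $q',q'',r$ are orthogonal, and $q''E_N(r)q'=xq'$.

Fix $i\neq1$, and let $r_i$ be a sum of $m\tau(r)$ of the projections $q_j$ with $j\neq1,i$. For invertible $w\in M$ put
\[
F_i(w)=q_iw^{-1}E_N(wr_iw^{-1})wq_1.
\]
Let $\mc U_i$ be the set of unitaries $u$ for which $F_i(u)$ has right support $q_1$. The trace of the right support is lower semicontinuous, so $\mc U_i$ is a $G_\delta$.

To see that $\mc U_i$ is dense, choose a unitary $v$ which conjugates $q_1,q_i,r_i$ to $q',q'',r$. Given a unitary $u$, write $v=ue^a$ with $a=-a^*\in M$. The function
\[
\Phi(\zeta)=F_i(v)^*F_i(ue^{\zeta a})\in q_1Mq_1
\]
is entire, and $\Phi(1)$ is invertible. Let $\Delta$ be the Fuglede--Kadison determinant of $q_1Mq_1$. The logarithm of the determinant of a holomorphic function is subharmonic \cite[Section 3]{bro}, and $\log\Delta(\Phi(1))$ is finite. So the set where $\Delta(\Phi(\zeta))=0$ is polar, and contains no interval \cite[Chapter 3]{ran}. Hence $\Phi(\zeta)$ is injective for some arbitrarily small real $\zeta$. For these values, $ue^{\zeta a}\in\mc U_i$.

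By Baire's theorem $\bigcap_i\mc U_i$ is dense. For $u$ in this set, consider the polar part of
\[
(uq_iu^*)\,E_N(ur_iu^*)\,(uq_1u^*).
\]
It has initial projection $uq_1u^*$, and its final projection is $uq_iu^*$ by equality of traces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Fix $n$. The set of $h\in\B$ with $G_n(T(h))$ invertible is open. It contains some $h_0$, by Proposition \ref{approx}, Lemma \ref{gram} and the faithfulness of $T^V$. Along the segment from any $h\in\B$ to $h_0$, the determinant of $G_n$, taken in the finite-dimensional algebra $\mathrm{End}(Z_n)$, is a nonzero polynomial. So the set is dense. By Lemma \ref{gram}, $T(h)$ is faithful for a dense $G_\delta$ of $h$.

Let $(z_i)$ be $\|\cdot\|_2$-dense in $M$. We have $B(h)=M$ if and only if, for all $i$ and $j$, some $x\in Gr_1(TL)$ satisfies $\|\pi_h(x)-z_i\|_2<1/j$. This is a $G_\delta$ condition, and it remains to prove density.

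Any $h\in\B$ is an increasing function of a uniformly distributed self-adjoint element of $M$. So, for all large $m$, it is close in $\|\cdot\|_2$ to a sum $\sum_{i=1}^mt_iq_i$, where the $t_i\in(-c,c)$ are distinct and the $q_i$ are projections of trace $1/m$ with sum $1$. Take $m\geq3$ as in Lemma \ref{position}, and conjugate by a suitable unitary close to $1$. We may then assume that the smallest $E_N$-invariant von Neumann subalgebra containing the $q_i$ contains partial isometries $v_i$ with $v_i^*v_i=q_1$ and $v_iv_i^*=q_i$.

By Lemma \ref{three}, choose self-adjoint generators $a_1,a_2,a_3$ of $q_1Mq_1$, and put
\[
h'=\sum_{i=1}^mt_iq_i+\varepsilon\sum_{i=1}^3v_ia_iv_i^*.
\]
For small $\varepsilon>0$ we have $h'\in\B$, and the $q_i$ are spectral projections of $h'$. So $B(h')$ contains the $q_i$, hence the $v_i$, and hence the $a_i$. Therefore $B(h')=M$.
\end{proof}

\section{The symmetric enveloping algebra}\label{sec:main}

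We first decide for which presentations the description $(*)$ is valid. The implication $(1)\Rightarrow(2)$ below, for $T=T^V$, is the main theorem of \cite{cjs}.

\begin{theorem}\label{criterion}
Suppose that $(\mc Q,T)$ presents $N\subset M$ by a homomorphism $\pi$. The following are equivalent.
\begin{enumerate}
\item $\mc Q=\mc P$.
\item For every $k\geq1$ there is a $*$-homomorphism from $Gr_k(\mc Q)\boxtimes Gr_k(\mc Q)$ onto a weakly dense subalgebra of $M_k\boxtimes_{e_{k-1}}M_k^{op}$ which carries $\tau_k^T\boxtimes\tau_k^T$ to $\tr$, $x\otimes y^{op}$ to $\pi(x)\pi(y)^{op}$, and $\mathbf f_k$ to $e_{k-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and put $h=\pi(\h)$. For $x\in Gr_m$ and $y\in Gr_k$ with $k\leq m$, we have $\tau_m^T(xy)=\tau_k^T(\E_k(x)y)$. By density, $\pi\circ\E_k=E_{M_k}\circ\pi$. Lemma \ref{words} and \eqref{formula} now give $\pi=\pi_h$, and so $T=T(h)$. Propositions \ref{hom} and \ref{pullback} show that $\Pi_h$ gives the required homomorphism.

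Assume (2). For $y\in Q_{n,k}$ let $\mathsf F(y)=y(T_n\otimes1)\in Q_k$. Pairing with elements of $Q_k$ shows that $\mathsf F(y)=E_{Q_k}(\pi(y))$. If $z\in Gr_k(\mc Q)\boxtimes Gr_k(\mc Q)$ has no bottom strings, then in the trace of $zy^{op}$ the lower box $T_n$ is attached only to $y^{op}$. Hence
\[
\tau_k^T\boxtimes\tau_k^T(zy^{op})=\tau_k^T\boxtimes\tau_k^T(z\,\mathsf F(y)^{op}).
\]
Let $z$ range over the algebra generated by $Gr_k(\mc Q)\otimes1$, $\mathbf f_k$ and the elements $1\otimes e_j^{op}$ with $0\leq j\leq k-2$. Its image is weakly dense in $M_{2k}$, because $e_j^{op}=e_{2k-2-j}$ by (B3). It follows that
\[
\tr(zy^{op})=\tr\bigl(z\,E_{Q_k}(y)^{op}\bigr)\qquad(z\in M_{2k},\ y\in M_k).
\]
Now let $y\in P_k$ be orthogonal to $Q_k$. Then $y^{op}\in JN'J=M_{2k}$, so we may take $z=(y^{op})^*$. This gives $y=0$. Thus $Q_k=P_k$ for all $k$.
\end{proof}

Theorem \ref{generic} and Proposition \ref{pullback} already show that $N\subset M$ has a faithful presentation satisfying $(*)$. To obtain exact agreement with $T^V$ in low degrees, we build $h$ on an increasing sequence of corners, correcting each error on the next corner.

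Let $p\in N$ be a nonzero projection. The inclusion $pNp\subset pMp$ has tower $(pM_kp)$, and $y\mapsto yp$ identifies $\mc P$ with its planar algebra. All of the above applies to it. For $h=h^*\in pMp$, write $\pi_h^p$ and $T^p(h)$ for the objects computed in this corner, with its normalized trace $\tau^p$. If $p,q\in N$ are orthogonal, $h\in pMp$ and $h'\in qMq$, then \eqref{formula} gives
\begin{equation}\label{sum}
\pi^{p+q}_{h+h'}=\pi_h^p+\pi_{h'}^q,\qquad
\tau(p+q)\,T^{p+q}(h+h')=\tau(p)\,T^p(h)+\tau(q)\,T^q(h').
\end{equation}

Fix $d\geq1$. Write $[T]=(T_1,\dots,T_d)$ and $v=[T^V]$. Let $\mc L$ be the real linear span of all the vectors $[T^p(h)]$. Let $K\subset\mc L$ be the bounded set
\[
K=\bigcap_{p\neq0}\overline{\{[T^p(h)]:h\in p\B p\}}.
\]

\begin{lemma}\label{interior}
The point $v$ lies in the interior of $K$ relative to $\mc L$.
\end{lemma}

\begin{proof}
We have $v\in K$ by Proposition \ref{approx}. Splitting $p$ into two projections of $N$ and using \eqref{sum} shows that $K$ is convex. If $v$ is not interior, there is a nonzero linear functional $\phi$ on $\mc L$ with $\phi\leq\phi(v)$ on $K$. It has the form $\phi([T])=\mathrm{Re}\,\tau_0^T(x)$ with $x\in\bigoplus_{n=1}^dP_{n,0}$.

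Write $x$ as a sum of terms $\E_0(y_0\h\cdots\h y_n)$. Let $g\in Gr_1(\mc P)$ be the self-adjoint part of the sum, over these terms, of the cyclic gradients
\[
\sum_{i=1}^n\E_1(y_i\h\cdots\h y_n\,y_0\h\cdots\h y_{i-1}).
\]
By \eqref{formula}, for every $p$ and all self-adjoint $h,a\in pMp$,
\begin{equation}\label{gradient}
\frac{d}{dt}\Big|_{t=0}\phi([T^p(h+ta)])=\tau^p(\pi_h^p(g)a).
\end{equation}
If $g=0$, then $\phi([T^p(h)])=\phi([T^p(0)])=0$ for all $p$ and $h$, contrary to $\phi\neq0$. So $g\neq0$, and $\tau_1^{T^V}(g^2)>0$ by faithfulness.

Given $p$, take $h_j\in pMp$ as in Proposition \ref{approx} and put $a_j=\pi_{h_j}^p(g)$. By \eqref{formula}, $\|a_j\|\leq C$ for a constant $C>0$ independent of $p$ and $j$. So $h_j+ta_j\in p\B p$ for $0\leq t\leq1/C$.

For $y\in P_{n,0}$, fix an expression as in Lemma \ref{words}, and substitute $\h+tg$ for $\h$ in it. This gives an element $y(t)\in Gr_0(\mc P)$, polynomial in $t$, with
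\[
\tau^p\bigl(\pi^p_{h_j+ta_j}(y)\bigr)=\tau^p\bigl(\pi^p_{h_j}(y(t))\bigr)\longrightarrow\tau_0^{T^V}(y(t)).
\]
Hence $[T^p(h_j+ta_j)]$ converges, coefficientwise in $t$, to a polynomial $v(t)$ which does not depend on $p$. Thus $v(t)\in K$ for $0\leq t\leq1/C$, and $v(0)=v$. By \eqref{gradient}, the derivative of $\phi(v(t))$ at $0$ is $\tau_1^{T^V}(g^2)>0$. This contradicts the choice of $\phi$.
\end{proof}

\begin{theorem}\label{main}
Let $N\subset M$ be an extremal inclusion of II$_1$ factors with separable predual and $1<[M:N]<\infty$. Let $\mc P$ be its planar algebra, and let $d\geq1$. There is a sequence $T=(T_n)$, $T_n\in P_n$, with the following properties.
\begin{enumerate}
\item $T_n=\sum TL$ for all $n\leq d$.
\item For all $k\geq0$, $\tau_k^T$ and $\tau_k^T\boxtimes\tau_k^T$ are faithful tracial states.
\item $(\mc P,T)$ presents $N\subset M$. In particular, $W^*(Gr_k(\mc P),\tau_k^T)\simeq M_k$ as towers.
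\item For all $k\geq0$,
\[
W^*\bigl(Gr_k(\mc P)\boxtimes Gr_k(\mc P),\ \tau_k^T\boxtimes\tau_k^T\bigr)\simeq M_k\boxtimes_{e_{k-1}}M_k^{op}.
\]
The isomorphism respects $M_k$ and $M_k^{op}$, and for $k\geq1$ it sends $\mathbf f_k$ to $e_{k-1}$.
\item The subalgebras $Gr_k(TL)$ and $Gr_k(TL)\boxtimes Gr_k(TL)$ are weakly dense in these completions.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{gram} and Propositions \ref{hom} and \ref{pullback}, it suffices to find a good $h\in\B$ with $[T(h)]=v$, and to take $T=T(h)$.

Let $U$ be the interior of $K$ in $\mc L$. Choose projections $0=p_0\leq p_1\leq\cdots$ in $N$ with $\tau(p_j)=1-2^{-j}$. Choose a $\|\cdot\|_2$-dense sequence $(z_i)$ of self-adjoint contractions in $M$. All $2$-norms below are taken in $M$. We construct $h_j\in p_j\B p_j$, good in this corner for $j\geq1$, together with $v_j\in U$ and $\eta_j>0$, such that
\begin{equation}\label{balance}
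v=(1-2^{-j})[T^{p_j}(h_j)]+2^{-j}v_j.
\end{equation}
For $j=0$ the first term is absent. We take $h_0=0$, $\eta_0=1$ and $v_0=v$, which lies in $U$ by Lemma \ref{interior}.

Suppose that $h_j,v_j,\eta_j$ are given, and put $q=p_{j+1}-p_j$. Since $v_j\in K$, there is $a_j\in q\B q$ with $[T^q(a_j)]$ as close to $v_j$ as we wish. By Theorem \ref{generic}, there is a good $h_{j+1}\in p_{j+1}\B p_{j+1}$ as close to $h_j+a_j$ as we wish. We require in particular that
\begin{equation}\label{step}
\|h_{j+1}-h_j-a_j\|_2\leq\eta_j.
\end{equation}
Define $v_{j+1}\in\mc L$ by \eqref{balance}. By \eqref{sum} and continuity, $v_{j+1}$ tends to $v_j$ as the two approximations improve. So we can ensure that $v_{j+1}\in U$.

It remains to specify $\eta_j$, for $j\geq1$, once $h_j$ is known. Since $h_j$ is good, the least eigenvalue $\lambda_j$ of $G_j(T^{p_j}(h_j))$ is positive, and there are self-adjoint $x_{ij}\in Gr_1(TL)$ with
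\[
\|\pi_{h_j}^{p_j}(x_{ij})-p_jz_ip_j\|_2<1/j\qquad(i\leq j).
\]
Using the Lipschitz bounds, choose $\eta_j\leq\eta_{j-1}/2$ so that all $b,b'\in\B$ with $\|b-b'\|_2\leq4\eta_j$ satisfy
\begin{equation}\label{small}
\|G_j(T(b))-G_j(T(b'))\|<\lambda_j/2,\qquad
\|\pi_b(x_{ij})-\pi_{b'}(x_{ij})\|_2<1/j\quad(i\leq j).
\end{equation}
This completes the construction.

Since $\|a_j\|_2\leq c\,2^{-(j+1)/2}$, \eqref{step} shows that $h_j$ converges to some $h\in\B$. By \eqref{sum} and \eqref{balance}, $[T(h_j)]=v-2^{-j}v_j$. As $K$ is bounded, $[T(h)]=v$.

We now check that $h$ is good. For $i\geq j$ we have $a_ip_j=0$, so \eqref{step} gives $\|(h-h_j)p_j\|_2\leq2\eta_j$. Therefore the block diagonal element
\[
h_j'=h_j+(1-p_j)h(1-p_j)\in\B
\]
satisfies $\|h-h_j'\|_2\leq4\eta_j$, and \eqref{small} applies to $h$ and $h_j'$.

By \eqref{sum} and positivity in the complementary corner, $G_j(T(h_j'))\geq\tau(p_j)\lambda_j\geq\lambda_j/2$. So $G_j(T(h))$ is invertible for every $j$, and $T(h)$ is faithful.

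By \eqref{sum} again, for $i\leq j$ there is a self-adjoint $y_{ij}\in(1-p_j)M(1-p_j)$ with
\[
\|\pi_h(x_{ij})-(p_jz_ip_j+y_{ij})\|_2<2/j.
\]
Let $f(t)=\max(-1,\min(t,1))$. Functional calculus by $f$ is $1$-Lipschitz for $\|\cdot\|_2$, and $f(p_jz_ip_j+y_{ij})=p_jz_ip_j+f(y_{ij})$. Hence
\[
\|f(\pi_h(x_{ij}))-p_jz_ip_j\|_2<2/j+2^{-j/2}.
\]
Letting $j\to\infty$ gives $z_i\in B(h)$ for every $i$. Thus $B(h)=M$.
\end{proof}

\begin{corollary}
The $*$-algebra $Gr_1(TL)\boxtimes Gr_1(TL)$, which depends only on $\delta$, embeds as a weakly dense subalgebra of $M\boxtimes_{e_N}M^{op}$ for every extremal inclusion $N\subset M$ of index $\delta^2$ with separable predual.
\end{corollary}

\begin{proof}
Combine parts (2), (4) and (5) of Theorem \ref{main} for $k=1$.
\end{proof}

The next corollary shows that condition (1) of Theorem \ref{criterion} can fail, and that its failure need not be visible in any given finite set of degrees.

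\begin{corollary}
For every planar $*$-subalgebra $\mc Q\subset\mc P$ and every $d$, the inclusion $N\subset M$ is presented by a pair $(\mc Q,T')$ with $T'$ faithful and $T_n'=\sum TL$ for $n\leq d$.
\end{corollary}

\begin{proof}
Take $T$ as in Theorem \ref{main}, and let $T_n'$ be the orthogonal projection of $T_n$ onto $Q_n$. For $x\in Q_{n,k}$, the number $\tau_k^T(x)$ is the pairing of $T_n$ with $\E_0(x)\in Q_{n,0}$. So $\tau_k^{T'}$ is the restriction of $\tau_k^T$ to $Gr_k(\mc Q)$. Since $TL\subset\mc Q$, the assertions follow from Theorem \ref{main}.
\end{proof}

\begin{remark}
None of the hypotheses of Theorem \ref{main} can be dropped. The graded algebras have countable dimension, so their completions have separable predual. At index $1$ they are commutative. A tracial state on $C_1$ restricts to the traces of both $M$ and $N'$, which must then agree on $N'\cap M$, and this is extremality. Finally, $d$ cannot be infinite, since $(\mc P,T^V)$ presents only the subfactor of \cite{gjs1}.
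\end{remark}

\begin{remark}
Some form of the generator theorem is unavoidable here. Apply Theorem \ref{main} to $N\subset N\otimes M_2(\C)$, where $N$ is any II$_1$ factor with separable predual. Then $B(h)=M$ forces the four matrix entries of $h$ to generate $N$.
\end{remark}

\end{document}
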